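\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\III}{I\!I\!I}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\<{\langle}
\def\>{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{A classification of submanifolds of codimension two\\
with isometric Gauss maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify locally the pairs of nowhere minimal isometric immersions
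$f,g\colon M^n\to\R^{n+2}$, $n\geq3$, with the same third fundamental
form, with no assumption on curvature or irreducibility. Apart from an
elementary flat family, each pair is a product or a partial tube over a
core. The core is a pair of surfaces, a pair of minimal submanifolds of
rank two, or a pair of bundles of round spheres, which we parametrize.
Over a core of dimension at least three, the deformation is unique
unless the normalized mean curvature vector field is parallel. We also
construct, in every dimension, irreducible examples for which that
field is not parallel. This answers a question left open by Dajczer,
Jimenez and Vlachos.
\end{abstract}

How much of a Euclidean submanifold can be recovered from its metric
together with the metric induced by its Gauss map? For an isometric
immersion $f\colon M^n\to\R^N$ with second fundamental form $\alpha$,
the latter is the third fundamental form
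$$
\III_f(X,Y)=\sum_{i=1}^n\<\alpha(X,X_i),\alpha(Y,X_i)\>,
$$
where $\{X_i\}$ is an orthonormal basis; see \cite{Ob}. Two isometric
immersions $f,g$ of $M^n$ have \emph{isometric Gauss maps} if
$\III_f=\III_g$. If, in addition, they are not congruent on any open
subset, we call $g$ a \emph{mate} of $f$. The problem is to decide
which submanifolds have mates, and how many.

Dajczer and Gromoll \cite{DG1} solved it for hypersurfaces, and Vlachos
\cite{Vl} studied surfaces in $\R^4$. For $n\geq3$ and codimension two,
the closest earlier work is by Dajczer, Jimenez and Vlachos \cite{DJV}.
Any two isometric minimal immersions have isometric Gauss maps, so they
take the mean curvature vector field $H$ of $f$ to be nowhere zero.
They also assume that $M^n$ has no flat points and that $f$ is locally
extrinsically irreducible. They prove that $f$ and a mate extend to
isometric Sbrana-Cartan hypersurfaces $F,G$ of $\R^{n+2}$, which are
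surface-like or elliptic. In the elliptic case the mate is unique or
moves in a one-parameter family, according to whether $F$ is in the
discrete or the continuous class. They describe $f$ when $H/|H|$ is
parallel in the normal connection. For the remaining case they give no
description, and they point out that they know no example.

This paper treats the general case. We say that a statement holds
\emph{generically} if it holds near each point of an open dense subset,
after moving $f$ and $g$ by suitable rigid motions.
\vspace{1ex}

We first introduce the building blocks. Let $\Q_c^r$ be the simply
connected space form of curvature $c$, with
$\Q_{-1}^s=\{(y_0,y')\in\R\times\R^{s-1}:y_0>0\}$. For
$\epsilon\in\{0,1\}$ we have the conformal maps
$$
\Psi_\epsilon\colon\Q_\epsilon^r\times\Q_{-\epsilon}^s\to\R^{r+s},
\qquad\Psi_0(x,y)=(x,y),\qquad\Psi_1(x,y)=(y_0x,y').
$$
A \emph{core} is a pair of isometric immersions
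$f_0,g_0\colon M_0^p\to P^{p+2}$, $p\geq2$, whose traceless second
fundamental forms vanish on a common distribution $\Delta_0$ of rank
$p-2$, and which is of one of the following two kinds.
\begin{itemize}
\item \emph{First kind:} $P=\Q_\epsilon^{p+2}$ and
$\III_{f_0}=\III_{g_0}$.
\item \emph{Second kind:} $P=\Q_\epsilon^{p+1}\times\R$,
$f_0=(F_0,u)$ and $g_0=(G_0,u)$. Here $F_0,G_0$ are hypersurfaces
whose unit normals are orthogonal to the mean curvature vectors of
$f_0,g_0$, respectively.
\end{itemize}
For $p=2$ the condition on $\Delta_0$ is void. A core is
\emph{twisted} if $p\geq3$ and the plane field $\Delta_0^\perp$ is
nowhere integrable.
\vspace{1ex}

\noindent\underline{\bf Examples}:
$(1)$ Let $\zeta(s)$ be a curve in $\R^{n+2}$ with an orthonormal frame
$e_0=\zeta',e_1,\dots,e_{n-1},\eta,\xi$ such that
$$
e_0'=k\eta+\textstyle\sum_{j\geq1}k_je_j,\quad e_j'=-k_je_0,\quad
\eta'=-ke_0+\theta\xi,\quad\xi'=-\theta\eta .
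$$
Set $f(s,v)=\zeta(s)+\sum_{j\geq1}v_je_j(s)$. Define $g$ in the same
way, with $\theta$ replaced by any other function.
\vspace{1ex}

\noindent$(2)$ Given a core of the first kind, define
$f=\Psi_\epsilon\circ(f_0\times\mathrm{id})$ and
$g=\Psi_\epsilon\circ(g_0\times\mathrm{id})$ on
$M_0^p\times\Q_{-\epsilon}^{n-p}$. Thus $f$ is a cylinder, possibly
with trivial Euclidean factor, over $f_0$ or over the cone of $f_0$.
\vspace{1ex}

\noindent$(3)$ Given a core of the second kind and any hypersurface
$\chi\colon\Sigma^{n-p}\to\Q_{-\epsilon}^{n-p+1}$ with unit normal $N$,
define on $M_0^p\times\Sigma^{n-p}$ the \emph{tube}
$$
f(x,y)=\Psi_\epsilon\big(F_0(x),\exp_{\chi(y)}u(x)N(y)\big).
$$
Define $g$ by replacing $F_0$ with $G_0$. Up to the conformal map
$\Psi_\epsilon$, these are partial tubes in the sense of
\cite{CW,To}.

\begin{theorem}\label{main}
Let $f\colon M^n\to\R^{n+2}$, $n\geq3$, be a nowhere minimal isometric
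immersion and let $g$ be a mate of $f$. Then, generically, the pair is
one of the Examples, and in cases $(2)$ and $(3)$ its core is either
two-dimensional or twisted. Conversely, at regular points, the two maps
in any of the Examples are isometric and have isometric Gauss maps.
\end{theorem}

Next we parametrize the twisted cores. For $n=p$, the tube over a core
of the second kind is a core of the first kind in $\R^{p+2}$, so it is
enough to treat the first kind.

We extend inner products complex bilinearly and write
$|v|^2=\<v,\bar v\>$. Let $L\subset\C$ be a simply connected domain,
$h\colon L\to\Sf^{n+1}\subset\R^{n+2}$ an immersion and $t$ a real
function on $L$ such that
\be\label{SC}
h_{z\bar z}=\Gamma h_z+\bar\Gamma h_{\bar z}-|h_z|^2h,
\qquad\text{where}\quad\Gamma=\frac{t_{\bar z}}{2(t-i)}.
\ee
This is a form of the classical condition on the Gauss image of an
elliptic Sbrana-Cartan hypersurface; see \cite{DFT}. We call $(h,t)$
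\emph{admissible} if $t_{\bar z}$ and $\<h_z,h_z\>$ are nowhere zero
and
\be\label{hol}
\varphi=t+\frac{(t_{\bar z})^2}{4(t-i)\<h_{\bar z},h_{\bar z}\>}
\quad\text{is holomorphic}.
\ee
In this case choose $\psi$ with $\psi^2=\<h_z,h_z\>$ and set
$m=\Gamma/\bar\psi$. We will see that the equations
\be\label{Rc}
R_z=Rm\psi,\qquad c_z=R(mh_z-\psi h)
\ee
have solutions $R\colon L\to(0,\infty)$ and $c\colon L\to\R^{n+2}$. The
set
$$
\Omega=\{(z,\eta)\in L\times\Sf^{n+1}:\<\eta,h\>=0,\ \<\eta,h_z\>=\psi\}
$$
is a bundle of $(n-2)$-spheres over $L$, and on it we define
\be\label{par}
f(z,\eta)=c(z)-R(z)\eta .
\ee

\begin{theorem}\label{cores}
Let $f_0,g_0\colon M_0^p\to\Q_\epsilon^{p+2}$ be a twisted core of the
first kind, not congruent on any open subset. Then, generically, one of
the following holds.
\begin{itemize}
\item[(a)] Both immersions are minimal of rank two, either in
$\Q_\epsilon^{p+2}$ or in umbilical hypersurfaces of it.
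\item[(b)] $\epsilon=0$ and $f_0$ is given by \eqref{par} for an
admissible pair, with $n=p$.
\item[(c)] $\epsilon=1$ and $f_0$ is the restriction to $\{|f|=1\}$ of
\eqref{par} for an admissible pair, with $n=p+1$, $\<c,h\>=0$ and
$|c|^2=R^2+1$.
\end{itemize}
Conversely, for any admissible pair and $n\geq3$, the map \eqref{par}
is an immersion exactly where $\<\eta,h_{zz}\>\neq\psi_z$. There it is
nowhere minimal and locally has a mate, with which it forms a core.
Under the conditions in $(c)$, this core restricts to a core in the
sphere.
\end{theorem}

The minimal submanifolds of rank two are parametrized in \cite{DF}.
The remaining two results concern the number of mates and the existence
of examples.

\begin{theorem}\label{unique}
Let $f\colon M^n\to\R^{n+2}$, $n\geq3$, be nowhere minimal. Suppose
that $f$ has two mates that are not congruent to each other on any open
subset. Then, generically, $f$ is as in Example $(1)$, or its core is
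two-dimensional, or it is a tube with $u$ constant and $F_0$ minimal of
rank two.
\end{theorem}

The tubes with $u$ constant are the products and warped products found
in \cite{DJV}. They have one-parameter families of mates, given by the
associated family of $F_0$. Over a twisted core, therefore, no other
submanifold realizes the continuous alternative in \cite{DJV}.

\begin{theorem}\label{exist}
Let $n\geq3$. Every regular real analytic curve in $\Sf^{n+1}$ is
locally contained in the surface $h$ of an admissible pair. If the
curve lies in no linear hyperplane, then generically the immersion
\eqref{par} and its mate form a twisted core that satisfies all the
assumptions of \cite{DJV}, and $H/|H|$ is nowhere parallel. The
extension $F$ is non-minimal, elliptic and of the discrete class.
\end{theorem}

The parametrization \eqref{par} is similar in spirit to those of the
Wintgen ideal submanifolds in \cite{DT2,LMWX}. The rotation angle
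$\gamma$ used below comes from \cite{DJV}. The proof of Theorem
\ref{unique} uses a continuation argument modeled on Calabi's
\cite{Ca}. It also uses Bryant's theorem \cite{Br} that \emph{no
minimal surface in a sphere of finite dimension has constant negative
curvature, even locally}.

\section{The proofs}

The Gauss equation gives $\mathrm{Ric}=n\<\alpha,H\>-\III$. Hence two
isometric immersions have isometric Gauss maps if and only if their
shape operators with respect to the mean curvature vectors agree.

Let $f\colon M^n\to\R^{n+2}$ be nowhere minimal. Take a normal
orthonormal frame $\eta=H/|H|$, $\xi$, and set $A=A_\eta$, $B=A_\xi$
and $\omega=\<d\xi,\eta\>$. Then
$$
\trace B=0,\qquad d\xi=-f_*B+\omega\eta,\qquad d\eta=-f_*A-\omega\xi .
$$
Let $E=\xi^\perp=f_*TM\oplus\R\eta$, with the connection $\nabla^E$
induced from $\R^{n+2}$. Flatness of $\R^{n+2}$ amounts to
\be\label{flat}
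d^E(d\xi)=0,\qquad R^E(X,Y)=d\xi(X)\wedge d\xi(Y).
\ee

A tilde marks the corresponding objects of a mate $g$. Since
$\tilde A=A$, the isometry $\tau\colon E\to\tilde E$ defined by
$\tau f_*=g_*$ and $\tau\eta=\tilde\eta$ is parallel. Set
$\Theta=\tau^{-1}d\tilde\xi$. If $\Theta=\pm d\xi$ on a connected open
set, then $\tau$ together with $\xi\mapsto\pm\tilde\xi$ is a constant
orthogonal map, and so $f$ and $g$ are congruent there. Conversely, a
congruence preserves $H$ and hence forces $\Theta=\pm d\xi$.

Consider the following condition.
\begin{itemize}
\item[$(*)$] We have $\xi=h\circ\pi$, where $\pi\colon M\to L\subset\C$
is a submersion with connected fibers and $h$ is an immersion that
satisfies \eqref{SC} for some $t$. The lift $Z$ of $\partial_z$
orthogonal to $\Delta=\ker\pi_*$ satisfies $\<Z,Z\>=0$.
\end{itemize}
Functions on $L$ are regarded as functions on $M$.

\begin{lemma}\label{first}
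If $g$ is a mate of $f$, then generically either the pair is as in
Example $(1)$, or $(*)$ holds and, for a choice of the sign of
$\tilde\xi$,
\be\label{Theta}
\Theta|_\Delta=0,\quad\Theta(Z)=e^{i\gamma}h_z,\quad\text{where }
t=\cot\gamma\text{ and }0<\gamma<\pi .
\ee
Conversely, if $(*)$ holds, then $f$ has locally a mate satisfying
\eqref{Theta}.
\end{lemma}

\begin{proof}
By \eqref{flat} we have
$d\xi(X)\wedge d\xi(Y)=\Theta(X)\wedge\Theta(Y)$. Where
$\rank d\xi\geq3$, this gives $\Theta=\pm d\xi$ by the linear algebra
of the Beez-Killing theorem. So the rank is at most two.

Suppose that $\rank d\xi\leq1$ on an open set. Then also
$\rank\Theta\leq1$, and the traceless tensors $B,\tilde B$ vanish. Now
\eqref{flat} gives $\omega\wedge A=0=\tilde\omega\wedge A$. Wherever
$\rank A\geq2$ we would have $d\xi=0=\Theta$, hence $\rank A=1$. Both
immersions map the leaves of their common relative nullity $\ker A$
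onto open subsets of affine subspaces. Take a unit speed curve
orthogonal to the leaves, and along it an orthonormal frame of $\ker A$
that is parallel in $\ker A$. This puts $f$ and $g$ in the form of
Example $(1)$, with the same $k_j$ and the same $k=\trace A$.

Suppose now that $\rank d\xi=2$. Then $d\xi$ and $\Theta$ have the same
kernel $\Delta$ and the same image, and $\Theta=d\xi\circ S$ on
$\Delta^\perp$ with $\det S=1$. Since $B$ is traceless and nonzero,
$\ker B=\Delta$. On $\Delta^\perp$ both $B$ and $\tilde B=BS$ are
symmetric and traceless, so $S$ is a rotation by some angle $\gamma$.
Generically $\sin\gamma\neq0$, and we choose the sign of $\tilde\xi$ so
that $0<\gamma<\pi$.

Locally $\xi=h\circ\pi$ and $\tilde\xi=\tilde h\circ\pi$, where $\pi$
is the projection onto the leaf space $L$ of $\Delta$. For a
projectable field $X$, the sections $d\xi(X)$ and $\Theta(X)$ are
$\nabla^E$-parallel along $\Delta$. Hence $S$ projects to $L$, and so
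do $\gamma$ and the rotation of $\Delta^\perp$ by a right angle. Let
$z$ be a holomorphic coordinate for the resulting complex structure.
Then $Z$ is isotropic and \eqref{Theta} holds.

For a form $\Theta$ as in \eqref{Theta}, the equation $d^E\Theta=0$
says exactly that
$$
\nabla^E_{\bar Z}(e^{i\gamma}h_z)
=e^{i\gamma}\big((h_{z\bar z})_E+i\gamma_{\bar z}h_z\big)
$$
is real. That is, $(h_{z\bar z})_E=\Gamma h_z+\bar\Gamma h_{\bar z}$
with
$\Gamma=-e^{i\gamma}\gamma_{\bar z}/(2\sin\gamma)=t_{\bar z}/(2(t-i))$.
This is \eqref{SC}.

Conversely, assume $(*)$ and define $\Theta$ by \eqref{Theta}. It
satisfies \eqref{flat} in place of $d\xi$. Therefore the metric
connection on $E\oplus\R\tilde\xi$ that induces $\nabla^E$ and has
$d\tilde\xi=\Theta$ is flat. The tangent part of $\Theta$ is
$-f_*\tilde B$, where $\tilde BZ=e^{i\gamma}BZ$, and $\tilde B$ is
symmetric and traceless. So $df$ is closed for the new connection, and
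it integrates to an isometric immersion $g$ with shape operators $A$
and $\tilde B$. This is a mate of $f$.
\end{proof}

From now on we assume $(*)$. If a section $v$ of $E$ is orthogonal to
the image of $d\xi$, then it is also orthogonal to that of $\Theta$.
Hence
\be\label{tauv}
d(\tau v)=\tau\,dv .
\ee
In particular, $\tau v$ is constant for every constant $v\perp h(L)$.
The function $\rho=\<f,\xi\>$ is constant along $\Delta$. If $\rho=0$,
then \eqref{tauv} applies to $v=f$, so $g=\tau f$ after a translation.

Write $\R^{n+3}=\R^{n+2}\oplus\R\e$ orthogonally, with $|\e|=1$, and
set
$$
\hat f=f+\e,\qquad\hat h=h-\rho\e,\qquad\psi=\omega(Z),\qquad
Y=h_z-\psi\eta=-f_*BZ .
$$
Since $B$ is traceless, $BZ$ is a nonzero multiple of $\bar Z$. Thus
$\<Y,Y\>=0$, that is, $\psi^2=\<h_z,h_z\>$, and so $\psi$ is a function
on $L$. Differentiating $\<\hat f,\hat h\>=0$ gives
\be\label{a}
\<\hat f,\hat h_z\>=\<\hat f,\hat h_{z\bar z}\>=0,\qquad
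a:=\<\hat f,\hat h_{zz}\>=\<BZ,Z\>\neq0 .
\ee
It follows that
$\hat h_{z\bar z}=\Gamma\hat h_z+\bar\Gamma\hat h_{\bar z}
-|h_z|^2\hat h$, because the difference of the two sides is a multiple
of $\e$ orthogonal to $\hat f$.

For $T\in\Delta$ we have $0=T\<h_z,\eta\>=\<BZ,AT\>$, so $A$ leaves
$\Delta$ invariant. Hence we may write
$$
AZ=\kappa Z+mBZ
$$
with $\kappa$ real. Set $C=(\kappa I-A)|_\Delta$ and
$$
\sigma=\eta+\kappa\hat f,\qquad b=mh_z-\psi h,\qquad
\beta=Z(\kappa)+m\psi\kappa .
$$
Since $Z\eta=-\kappa f_*Z+mY-\psi h$, we obtain
\be\label{dsigma}
T\sigma=f_*CT+T(\kappa)\hat f\quad(T\in\Delta),\qquad
Z\sigma=b-m\psi\sigma+\beta\hat f .
\ee

\begin{lemma}\label{ident}
The function $m$ is constant along $\Delta$, and
\be\label{psi}
\Gamma=m\bar\psi,\qquad\psi_{\bar z}=\Gamma\psi+\bar m|h_z|^2 .
\ee
Moreover, for $T\in\Delta$ the vector $T\sigma$ is orthogonal to
$\hat h$ and to its derivatives of first and second order.
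\end{lemma}

\begin{proof}
Differentiating $\psi=\<h_z,\eta\>$ and $\psi^2=\<h_z,h_z\>$ along
$\bar Z$ gives
$$
\psi_{\bar z}=\Gamma\psi+\bar\Gamma\bar\psi+\bar m|Y|^2,\qquad
\psi\psi_{\bar z}=\Gamma\psi^2+\bar\Gamma|h_z|^2,
$$
where $|Y|^2=|h_z|^2-|\psi|^2>0$. The first equation shows that $m$ is
a function on $L$, and the two together give \eqref{psi}.
Differentiating $\psi=\<h_z,\eta\>$ along $Z$ gives
$\psi_z=\<h_{zz},\eta\>+\kappa a$. Therefore
$$
\<\sigma,\hat h\>=0,\qquad\<\sigma,\hat h_z\>=\psi,\qquad
\<\sigma,\hat h_{zz}\>=\psi_z .
$$
All three are functions on $L$, and the last assertion follows.
\end{proof}

Set $\Xi=m_{\bar z}+(1+m^2)\bar\psi$. Using only \eqref{SC} and
\eqref{psi}, a direct computation gives
\begin{align}
(m\psi)_{\bar z}&=\psi\,\Xi+|m|^2|h_z|^2-|\psi|^2,\label{I1}\\
b_{\bar z}-m\psi\bar b&=\Xi\,h_z
-2\re\big(\bar\psi h_z+m|h_z|^2h\big),\label{I2}\\
\big(t+(t-i)m^2\big)_{\bar z}&=2(t-i)m\,\Xi .\label{I3}
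\end{align}
Where $\psi\neq0$, the function differentiated in \eqref{I3} is
$\varphi$. If $\Xi=0$, then $(m\psi)_{\bar z}$ is real by \eqref{I1},
so there is $R>0$ with $R_z=Rm\psi$. Then
$(Rb)_{\bar z}=R(b_{\bar z}-m\psi\bar b)+2R\re(m\psi\bar b)$ is real by
\eqref{I2}. Hence \eqref{Rc} is solvable whenever $\Xi=0$.

Generically we may assume that $\hat h(L')$ spans the same subspace
$U\subset\R^{n+3}$ for all nonempty open sets $L'\subset L$. To see
this, pass to an open set on which the dimension of the span is least.
The next lemma is the main step.

\begin{lemma}\label{key}
Generically, $T\sigma\perp U$ for all $T\in\Delta$, and one of the
following holds.
\begin{itemize}
\item[(i)] $\Delta^\perp$ is integrable and $\dim U=4$.
\item[(ii)] $\Delta^\perp$ is integrable, $\dim U=5$ and
$\hat\eta:=\eta-\<f,\eta\>\e\in U$.
\item[(iii)] $\Delta^\perp$ is nowhere integrable, $\Xi=0$, and
$\Phi=R\sigma-c$ is constant along $\Delta^\perp$ for any solution of
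\eqref{Rc}.
\end{itemize}
\end{lemma}

\begin{proof}
We have $[Z,\bar Z]=iW$ with $W\in\Delta$ real. For a section $T$ of
$\Delta$, differentiating $\<f_*T,h_z\>=0$ along $Z$ yields
\be\label{Ta}
T(a)=\<f_*T,h_{zz}\>=\<\nabla_ZT,BZ\>
=-\frac{a}{|Z|^2}\<T,\nabla_Z\bar Z\>.
\ee

\noindent\emph{Case $W=0$.} Then $\nabla_Z\bar Z$ is real, so
$\vartheta=\bar a/|a|$ is a function on $L$ by \eqref{Ta}. Write
$\vartheta\hat h_{zz}=v'+iv$. Then $\<v',\hat f\>=|a|$ and
$\<v,\hat f\>=0$, and differentiating the latter gives
$v\perp f_*\Delta$.

Let $O_j$ be the span of the derivatives of $\hat h$ of order at most
$j$. The orthogonal complement $\mathcal P$ of
$\R\hat f\oplus f_*\Delta$ has dimension four, so
$\mathcal P=O_1\oplus\R\hat\eta$. Note that $v$, $\re Z\hat\eta$ and
$\im Z\hat\eta$ lie in $\mathcal P$. Generically there are two
possibilities. Either $v\in O_1$, and then $\dim O_2=4$. Or
$v\notin O_1$, and then $\mathcal P\subset O_2$ and $\dim O_2=5$. In
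both cases $v_z\in O_2\otimes\C$.

The derivatives $\hat h_{zz\bar z}$ and $\hat h_{z\bar z\bar z}$ lie in
$O_2\otimes\C$ by the equation for $\hat h_{z\bar z}$. Differentiating
$2iv=\vartheta\hat h_{zz}-\bar\vartheta\hat h_{\bar z\bar z}$ shows
that $\hat h_{zzz}$ does too. Hence $O_2$ is constant and equals $U$.
Thus $(i)$ or $(ii)$ holds, and $T\sigma\perp U$ by Lemma \ref{ident}.
\vspace{1ex}

\noindent\emph{Case $W\neq0$.} The vectors
$h,h_z,h_{\bar z},\sigma,\hat f$ form a basis of a complement
$\mathcal K$ of the complexification of $f_*\Delta$, and
$f_*Z\in\mathcal K$. By \eqref{SC} and \eqref{dsigma} we have
$\bar ZZ\sigma\in\mathcal K$, hence $W\sigma\in\mathcal K$. So $CW=0$
and $W\sigma=W(\kappa)\hat f$. This vector is orthogonal to
$\hat h_{zz}$ by Lemma \ref{ident}, and therefore $W\sigma=0$ by
\eqref{a}. It follows that
$$
[W,Z]\sigma=W(Z\sigma)=W(\beta)\hat f+\beta f_*W .
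$$
Since $[W,Z]$ is tangent to the fibers of $\pi$, \eqref{dsigma} gives
$C[W,Z]=\beta W$. As $C$ is symmetric and $CW=0$, we conclude that
$\beta=0$.

Now $W\sigma=0$ says that
$$
\bar ZZ\sigma=\big(|m\psi|^2-(m\psi)_{\bar z}\big)\sigma
+b_{\bar z}-m\psi\bar b
$$
is real. Then $\Xi=0$ by \eqref{I2}. For a solution of \eqref{Rc} we
obtain $Z\Phi=0$ from \eqref{dsigma}, and this proves $(iii)$.

Generically $\Phi$ has constant rank, so the image of $d\Phi$ is
constant along each of its local level sets. At a point $x$ this image
is $\{T\sigma:T\in\Delta\}$, which is orthogonal to $\hat h(\pi(x))$.
The tangent spaces of a level set contain $\Delta^\perp$, so it
projects onto an open subset of $L$. Hence the image of $d\Phi$ is
orthogonal to $U$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}:}
By Lemma \ref{first} we may assume $(*)$ and \eqref{Theta}. Let
$U_0\subset\R^{n+2}$ be the span of $h(L)$ and let $\dim U=r+1$. If
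$\e\in U$, then $U=U_0\oplus\R\e$ and we set $\epsilon=0$. Otherwise
$\rho=\<h,v\>$ for a constant vector $v$. We then translate $f$ so that
$\rho=0$ and $U=U_0$, and we set $\epsilon=1$. In this case the
$U_0$-component of $f$ is nowhere zero, since $\<f,h_{zz}\>=a\neq0$.

In both cases $\dim U_0=r+\epsilon$, and we can write
$f=\Psi_\epsilon(f_1,f_2)$, where $f_1$ takes values in
$\Q_\epsilon^r\subset U_0$ and $f_2$ in $\Q_{-\epsilon}^{n+2-r}$. By
\eqref{tauv}, after a rigid motion $g$ has the same
$U_0^\perp$-component as $f$, and $|g|=|f|$ if $\epsilon=1$. Thus
$g=\Psi_\epsilon(g_1,f_2)$. The conformal factor $\lambda$ of
$\Psi_\epsilon$ depends only on the second variable, so $f_1$ and $g_1$
induce the same quadratic form. Let $\D=\ker df_1=\ker dg_1$.

The fields $\xi,\tilde\xi$ are tangent to the first factor. Let
$(\eta_1,\eta_2)$ be the unit normal field of $(f_1,f_2)$ that
corresponds to $\eta$. Then $\eta_1$ is the orthogonal projection of
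$\sigma$ onto $T_{f_1}\Q_\epsilon^r\subset U_0$. We claim that
\be\label{claim}
\D\subset\Delta,\qquad d\eta_1(\D)=0,\qquad C\Delta\subset\D .
\ee
If $X\in\D$, then $f_*X$ lies in $U_0^\perp$ when $\epsilon=0$, and in
$U_0^\perp+\R f$ when $\epsilon=1$. So it is orthogonal to the image of
$d\xi$, that is, $BX=0$. The second assertion holds because the
$U_0$-component of $\sigma$ is constant along $\Delta$ by Lemma
\ref{key}, and $f_1$ is constant along $\D$. For the third we use
$f_*CT+T(\kappa)\hat f\perp U$. If $\epsilon=0$, this gives
$T(\kappa)=0$ and $f_*CT\perp U_0$. If $\epsilon=1$, it shows that the
$U_0$-component of $f_*CT$ is a multiple of $f_1$. In either case
$df_1(CT)=0$, and the claim is proved.

Since $C$ is symmetric, \eqref{claim} yields $A=\kappa I$ on
$\Delta_0=\Delta\cap\D^\perp$. Therefore $A,B,\tilde B$ leave
$\D^\perp=\Delta^\perp\oplus\Delta_0$ invariant. Their restrictions to
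$\D^\perp$ have traceless parts that vanish on $\Delta_0$. The same is
true of the shape operators of $(f_1,f_2)$ and $(g_1,f_2)$. Indeed,
these are $\lambda B$ and $\lambda\tilde B$, together with $\lambda A$
plus a multiple of the identity. Let $p=\rank\D^\perp\geq2$.
Generically one of the following two cases occurs.
\vspace{1ex}

\noindent\emph{Case $\eta_2=0$.} Then $df_2$ maps $\D$ isomorphically
onto the tangent space of the second factor. Hence $p=r-2$, and locally
$(f_1,f_2)=f_0\times\mathrm{id}$ and $(g_1,f_2)=g_0\times\mathrm{id}$,
where $f_0,g_0\colon M_0^p\to\Q_\epsilon^{p+2}$ are isometric. The
third fundamental forms of $f,g$ are the pullbacks of those of
$f_0,g_0$. So $f_0,g_0$ is a core of the first kind, and we are in
Example $(2)$.
\vspace{1ex}

\noindent\emph{Case $\eta_2\neq0$.} Set $\nu=\eta_2/|\eta_2|$. Then
$df_2$ maps $\D$ isomorphically onto $\nu^\perp$, and $p=r-1$. The maps
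$f_1,g_1$ factor through isometric hypersurfaces
$F_0,G_0\colon M_0^p\to\Q_\epsilon^{p+1}$, where $M_0$ is the local
leaf space of $\D$. By \eqref{claim}, the one-form
$$
\varpi=\<df_2,\nu\>=-\frac{\<df_1,\eta_1\>}{\sqrt{1-|\eta_1|^2}}
$$
is the pullback of a form on $M_0$. We have $df_2(X)=\varpi(X)\nu$ for
$X\in\D^\perp$, and
$$
d\varpi(X,X')=\<df_2(X'),\nabla_X\nu\>-\<df_2(X),\nabla_{X'}\nu\>.
$$
Taking $X,X'\in\D^\perp$ shows that $\varpi=du$ for a function $u$ on
$M_0$. Taking $X\in\D^\perp$ and $X'\in\D$ gives $\nabla_X\nu=0$.

Consequently, along $X\in\D^\perp$ the unit vector $(f_2,\nu)$ follows
the geodesic flow with speed $du(X)$. Its image $(\chi,N)$ under the
flow at time $-u$ is therefore constant along $\D^\perp$. Normalize $u$
to vanish on the leaf $\Sigma$ of $\D$ through a given point. On
$\Sigma$, the map $\chi=f_2$ is a hypersurface with unit normal $N$.
Hence, near that point, $\D^\perp=\ker d\chi$, $M=M_0\times\Sigma$ and
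$f_2=\exp_\chi(uN)$.

The slices $M_0\times\{y\}$ are mapped by $(f_1,f_2)$ and $(g_1,f_2)$
into the totally geodesic product of $\Q_\epsilon^{p+1}$ with a
geodesic. There they are given by $(F_0,u)$ and $(G_0,u)$. Their shape
operators are the restrictions to $\D^\perp$ considered above. So they
form a core of the second kind, and we are in Example $(3)$.
\vspace{1ex}

In case $(i)$ of Lemma \ref{key} we have $r=3$, which forces $p=2$. In
case $(ii)$ we have $r=4$, and $\hat\eta\in U$ gives $\eta_2=0$, so
again $p=2$. In case $(iii)$ the integrable distribution $\D^\perp$
must contain $\Delta^\perp$ properly, and the core is twisted.

We now prove the converse. In Example $(1)$, the metric
$(1-\sum v_jk_j)^2ds^2+\sum dv_j^2$ and the form $\III=k^2ds^2$ do not
involve $\theta$. Example $(2)$ is immediate.

In Example $(3)$, $f$ and $g$ are the restrictions of the isometric
hypersurfaces $\Psi_\epsilon\circ(F_0\times\mathrm{id})$ and
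$\Psi_\epsilon\circ(G_0\times\mathrm{id})$ to one and the same
submanifold. Hence they are isometric, and they have the same shape
operator in the normal direction tangent to these hypersurfaces. In the
other normal direction, the second fundamental form of $f$ is $\lambda$
times that of $F_0$. By the Gauss lemma, the factors of
$M_0\times\Sigma$ are orthogonal, and the metric on the first is
$\lambda^2$ times that of $f_0$. So this second fundamental form is
traceless, and likewise for $g$. Thus the shape operators with respect
to the mean curvature vectors agree.\qed
\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{cores}:}
The mean curvature vectors of $f_0$ and $g_0$ have the same length. If
they vanish on an open set, then $\Delta_0$ lies in the relative
nullity of both, and generically $(a)$ holds. So assume that the mean
curvature vector $H_0$ of $f_0$ is nowhere zero.

Let $f,g$ be $f_0,g_0$ if $\epsilon=0$, and their cones if
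$\epsilon=1$. In the latter case we view $M_0$ as $\{|f|=1\}$; by
homogeneity, what holds generically on the cone holds generically along
$M_0$. On $\Delta_0\neq0$ we have $A=|H_0|I$ and $B=0$, whereas
$\trace A=p|H_0|$. Hence $\rank A\geq2$, and so $(*)$ holds with
$\Delta^\perp=\Delta_0^\perp$ and $\kappa=|H_0|$. We are in case
$(iii)$ of Lemma \ref{key}.

For $T\in\Delta_0$ we have $CT=0$. Then $T\sigma=0$ by \eqref{dsigma},
\eqref{a} and Lemma \ref{ident}. Thus $\Phi$ is constant on $M_0$, with
$\e$-component $R\kappa>0$. We choose the constants of integration in
\eqref{Rc} so that $\Phi=\e$. This means that $R\kappa=1$ and
$f_0=c-R\eta$.

If $\psi=0$ on an open set, then $m=0$ by \eqref{psi}. So $\eta$ is
parallel and umbilical along $M_0$, and so is $\tilde\eta$ by
\eqref{Theta}. This gives $(a)$. If $\psi\neq0$, then $\Xi=0$ shows
that generically $m\neq0$. Then $(h,t)$ is admissible by \eqref{psi}
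and \eqref{I3}, and $(\pi,\eta)$ immerses $M_0$ into $\Omega$. This
gives $(b)$ if $\epsilon=0$. If $\epsilon=1$, then $f_0$ is a unit
vector orthogonal to $h$ and $\eta$, which gives $(c)$.

Conversely, let $(h,t)$ be admissible. Differentiating
$\psi^2=\<h_z,h_z\>$ gives \eqref{psi}. Then $\Xi=0$ by \eqref{I3}, so
\eqref{Rc} is solvable. Write $h_z=\psi(V_1+iV_2)$. Then $V_1\perp V_2$
and $|V_1|^2=1+|V_2|^2>1$. The fiber of $\Omega$ consists of the unit
vectors in $V_1/|V_1|^2+N_hL$, where $N_hL$ is the normal space of $h$
in the sphere. So it is an $(n-2)$-sphere.

From \eqref{Rc} and the equations of $\Omega$ we get
$\<df,h\>=\<df,\eta\>=0$. The differential $df$ maps the vertical space
$\Delta$ isomorphically onto $\{h,\eta,Y,\bar Y\}^\perp$, where
$Y=h_z-\psi\eta$ is isotropic and nonzero. Let $Z$ be the lift of
$\partial_z$ such that $f_*Z\in\spa\{Y,\bar Y\}$. Using \eqref{SC} and
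\eqref{psi} we find
\begin{align*}
\<f_*\bar Z,Y\>&=R\big(\bar m|Y|^2-\psi_{\bar z}+\Gamma\psi
+\bar\Gamma\bar\psi\big)=0,\\
\<f_*Z,Y\>&=-R\big(\psi_z-\<\eta,h_{zz}\>\big).
\end{align*}
So $f_*Z$ is a multiple of $\bar Y$, and it is nonzero exactly when
$a=R(\psi_z-\<\eta,h_{zz}\>)\neq0$. At such points $Z$ is isotropic and
$B=A_h$ is traceless.

Differentiating \eqref{par} gives $A=I/R$ on $\Delta$ and
$AZ=Z/R+mBZ$. Hence $H=\eta/R$, and the traceless second fundamental
form vanishes on $\Delta$. Lemma \ref{first} now provides a mate $g$,
and $f,g$ is a core.

Finally, assume the conditions in $(c)$. Then $\rho=0$, so we may take
$g=\tau f$. Where $|f|=1$ we have $\<f,\eta\>=0$. There the position
vectors of $f$ and $g$ are tangent, and they correspond to the same
vector of $\Delta$. So $A,B,\tilde B$ restrict to the shape operators
of the two spherical sections, and these form a core.\qed
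\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{unique}:}
We may assume $(*)$ and case $(iii)$ of Lemma \ref{key}.

Suppose first that $\psi=0$ on an open set. Then $m=0$, so $R$ and $c$
are constant, and $\sigma$ is constant along the level sets of $\Phi$.
These project onto open subsets of $L$, and $\<\sigma,\hat h\>=0$.
Hence $\sigma\perp U$. In the proof of Theorem \ref{main} we then have
$\eta_1=0$ and $du=0$, and so $F_0$ is minimal of rank two.

It remains to exclude the case $\psi\neq0$, in which generically
$m\neq0$ and $\Gamma\neq0$. The complex structure of $L$ and the
coefficient $\Gamma$ depend only on $f$ and an orientation. By Lemma
\ref{first}, the two mates give solutions of $t_{\bar z}=2\Gamma(t-i)$,
and generically we may label them so that $t_1>t_2$. The function
$(t_1-i)/(t_2-t_1)$ is holomorphic, with imaginary part $1/(t_1-t_2)$.
It is not constant because $\Gamma\neq0$. We take it as the coordinate
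$z=x+iy$. Then
$$
y>0,\qquad\Gamma=-\frac{i}{4y},\qquad t_1-i=-\frac zy .
$$
By \eqref{I3} the function $(t_1-i)(1+m^2)$ is holomorphic, so
$m^2=yQ-1$ with $Q$ holomorphic.

Substituting $\bar\psi=\Gamma/m$ into the conjugate of the second
equation in \eqref{psi} gives
$m^2|h_z|^2=\Gamma_z-|\Gamma|^2-\Gamma m_z/m$. This is equivalent to
$$
\Lambda:=16|h_z|^2+\frac1{y^2}=\frac{Q^2+2iQ'}{(yQ-1)^2}.
$$
It follows that $(\log\Lambda)_{\bar z}=-iQ/m^2$ and
$(\log\Lambda)_{z\bar z}=\Lambda/2$. Thus $\Lambda|dz|^2$ has curvature
$-1$. The real function $D=\Lambda^{-1/2}$ satisfies
$D_{\bar z\bar z}=0$, so $D=d_2|z|^2+2\re(d_1z)+d_0$ with constant
coefficients. Hence $\Lambda|dz|^2$ is the Poincar\'e metric of the
round disk $\mathbb D$ of the Riemann sphere on which $D>0$. Let
$\triangle$ be its Laplacian. By \eqref{SC} and $\bar\psi=\Gamma/m$,
the map $q=\sqrt y\,h$ satisfies
\be\label{q}
\triangle q=-\tfrac14q,\qquad|q|^2=y,\qquad
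\<q_{\bar z},q_{\bar z}\>=-\frac{Q}{16m^2}=\frac{iD_{\bar z}}{8D}.
\ee

We claim that $q$ continues analytically along every path in
$\mathbb D\setminus\{\infty\}$. Let $w_1+iw_2$ be a M\"obius coordinate
that identifies $\mathbb D$ with the half-plane $w_2>0$. Regard $w_2$
as the distance to an axis in $\R^3$. The first equation in \eqref{q}
says that $V=q/\sqrt{w_2}$ is a rotationally symmetric harmonic map on
an open subset of $\R^3$. Therefore
$$
2^j|\nabla^jV|^2=\triangle_{\R^3}^j|V|^2=\triangle_{\R^3}^j(y/w_2)
\qquad\text{for all } j\geq0 .
$$
The function $y/w_2$ is real analytic over
$\mathbb D\setminus\{\infty\}$. So over a compact subset the right-hand
side is at most $K^{2j+2}(2j)!$ for some constant $K$. This gives
$|\nabla^jV|\leq K(\sqrt2K)^jj!$. Hence the Taylor series of $V$
converge on balls whose radius depends only on the compact set. The
equations \eqref{q} persist under continuation, and the claim follows.

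In particular $y=|q|^2\geq0$ on $\mathbb D\setminus\{\infty\}$. Hence
$\mathbb D\subset\{y>0\}$, and $q$ extends to all of $\mathbb D$. The
inclusion is proper because $\Lambda>1/y^2$. So $\partial\mathbb D$
contains a point $z_0\in\C$ with $\im z_0>0$.

Take holomorphic automorphisms $\iota_j$ of $\mathbb D$ that converge
locally uniformly to the constant $z_0$. The eigenfunctions
$q\circ\iota_j$ are locally uniformly bounded. By elliptic estimates, a
subsequence converges smoothly on compact sets to a map
$q_\infty\colon\mathbb D\to\R^{n+2}$ with
$$
\triangle q_\infty=-\tfrac14q_\infty,\qquad|q_\infty|^2=\im z_0 .
$$
By \eqref{q}, the hyperbolic norm of $\<q_z,q_z\>dz^2$ is a constant
multiple of $D|D_z|$, which tends to zero at $z_0$. So $q_\infty$ is
weakly conformal. Moreover, $\triangle|q_\infty|^2=0$ gives
$|dq_\infty|^2=\im z_0/4$. Thus $q_\infty$ is a homothetic minimal
immersion of the hyperbolic plane into a sphere. This contradicts
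Bryant's theorem.\qed
\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{exist}:}
We look for an admissible pair with $\varphi=0$. Write $t=\sinh2\ell$
with $\ell<0$. Define $\Gamma$ as in \eqref{SC}, and define $m$ and
$\psi$ by $m^2=-t/(t-i)$ and $\Gamma=m\bar\psi$. Then
$$
|m|^2=-\tanh2\ell,\qquad m\psi=\ell_z .
$$
Differentiating $t+(t-i)m^2=0$ gives $\Xi=0$. Consider the system
formed by \eqref{SC} and
\be\label{ell}
\ell_{z\bar z}=|m|^2|h_z|^2-|\ell_z|^2/|m|^2
\ee
for a map $(h,\ell)$ into $\Sf^{n+1}\times(-\infty,0)$. In local
coordinates on the sphere, it is an analytic system whose principal
part is the Laplacian.

We prescribe Cauchy data on the axis $y=0$. Let $h(x,0)$ be the given
curve, parametrized by arc length. Let $\ell(x,0)=-1$, and let
$\ell_y(x,0)$ be a small nonzero constant. Then $\psi$ is a small
nonzero constant on the axis. Choose an analytic unit normal field
$\mathbf n$ of the curve in the sphere, and set
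$$
h_y(x,0)=c_1h_x+c_2\mathbf n,\qquad c_1=-2\im\psi^2,\qquad
c_2=\sqrt{1-c_1^2-4\re\psi^2}.
$$
The Cauchy-Kowalevski theorem gives a local solution, and $h$ is an
immersion. The function $\mathcal H=\<h_z,h_z\>-\psi^2$ vanishes on the
axis. From \eqref{ell} and $\Xi=0$ we obtain the second equation in
\eqref{psi}. With \eqref{SC} this gives
$\mathcal H_{\bar z}=2\Gamma\mathcal H$. So $\mathcal H/(t-i)$ is
holomorphic, and therefore it vanishes identically. Thus $(h,t)$ is
admissible.

Assume now that the curve lies in no linear hyperplane. Let $\alpha_h$
be the second fundamental form of $h$ in the sphere. Suppose that the
real and imaginary parts of $\alpha_h(\partial_z,\partial_z)$ were
linearly dependent on an open set. As in the proof of Lemma \ref{key},
the second osculating space of $h$ would generically be constant and of
dimension at most four. By analyticity $h$ would then lie in $\R^4$,
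which is impossible. So generically they are independent.

Hence no nontrivial real combination of $\re a$ and $\im a$ vanishes on
an open subset of a fiber of $\Omega$. Therefore \eqref{par} is
generically an immersion, and by \eqref{Ta} the core is generically
twisted. The field $\eta=H/|H|$ is not parallel, since $\psi\neq0$. For
a unit vector $T\in\Delta$ and an orthonormal basis $X_1,X_2$ of
$\Delta^\perp$, the curvatures of the planes $T\wedge X_1$ and
$T\wedge X_2$ add up to $2/R^2$. So there are no flat points.

Since $A$ is a nonzero multiple of the identity on $\Delta=\ker B$, the
relative nullity is trivial. Thus $f$ is nowhere a cylinder. Suppose
that it were locally a product of two hypersurfaces. Take
$0\neq T\in\Delta$, and let $X$ be a nonzero component of $T$ along one
factor. Then $\alpha(T,X)$ is a nonzero multiple of $\eta$. So $\eta$
would be the unit normal of that factor, and hence parallel. This
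proves irreducibility.

The extension $F$ in \cite{DJV} has Gauss image $h$. It is not
surface-like, because $h$ does not lie in a totally geodesic $\Sf^3$.
So it is elliptic. The mean curvature vector of $h$ is a nonzero
multiple of $\re(\bar\psi^2\alpha_h(\partial_z,\partial_z))\neq0$,
whereas a minimal hypersurface of rank two has a minimal Gauss image
\cite{DG2}. So $F$ is not minimal. Finally, if $F$ were of the
continuous class, then $f$ would have a one-parameter family of mates
by \cite{DJV}, contrary to Theorem \ref{unique}.\qed

\section{Some comments}

\noindent$(1)$ Two-dimensional cores of the second kind give elementary
examples. For $|s|<1$, let $F_0(s,\theta)=(s\cos\theta,s\sin\theta,\theta)$
be the helicoid, and let
$$
G_0(s,\theta)=\big(\varrho\cos(\theta/\sqrt2),\,
\varrho\sin(\theta/\sqrt2),\,w\big),\quad
\varrho=\sqrt{2+2s^2},\quad w'=\sqrt{\frac{1-s^2}{1+s^2}}.
$$
Both surfaces have the metric $ds^2+(1+s^2)d\theta^2$. Define $u(s)$ by
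$u'=1/w'$ and $u(0)=1$. The coordinate curves of $F_0$ are asymptotic.
Those of $G_0$ are lines of curvature, and the ratio of the principal
curvatures is $-\varrho\varrho''/w'^2=-(1+u'^2)$. Hence both second
fundamental forms are traceless for the metric
$(1+u'^2)ds^2+(1+s^2)d\theta^2$. By Theorem \ref{main}, the maps
$$
f=(F_0,u\,y),\qquad g=(G_0,u\,y),\qquad y\in\Sf^{n-2},
$$
are isometric and have isometric Gauss maps.

At $s=0$ we have $A|_{\Delta^\perp}=0$ and $A|_\Delta=-I/\sqrt2$ for a
suitable sign of $\eta$. So near $s=0$ the immersion $f$ is nowhere
minimal and has no flat points. Also $\omega\neq0$ because $u'\neq0$,
and $f$ is irreducible by the argument used for Theorem \ref{exist}.
The immersions are nowhere congruent, since $B$ is off-diagonal and
$\tilde B$ is diagonal in the coordinates $(s,\theta)$.

Here the extension $F=F_0\times\mathrm{id}$ is minimal, although
$H/|H|$ is not parallel. Therefore, in part $(ii)$ of Theorem $1$ of
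the arXiv version of \cite{DJV}, the minimality of $F$ alone is not a
sufficient hypothesis. In this example $G$ is not minimal.
\vspace{1ex}

\noindent$(2)$ The proof of Theorem \ref{main} needs $H\neq0$ only to
produce unit normal fields $\eta,\tilde\eta$ with
$A_\eta=\tilde A_{\tilde\eta}$ and $\trace B=\trace\tilde B=0$. Such
fields also exist for two minimal immersions that extend to isometric
hypersurfaces. So these pairs, if nowhere congruent, are also
generically given by Examples $(2)$ and $(3)$. Genuine minimal
deformations, such as those in \cite{DV}, are not covered.
\vspace{1ex}

\noindent$(3)$ Two points are left open. First, we do not list the
two-dimensional cores. This is a problem about surfaces in
four-dimensional spaces, studied for $\R^4$ in \cite{Vl}. Second, as in
the Sbrana-Cartan classification, the surfaces in Theorem \ref{cores}
are characterized by differential equations. We have solved these
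equations from Cauchy data when $\varphi=0$, but we have not determined
the solutions for which $\varphi$ is not constant.

\end{document}
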